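\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\QM}{\widetilde{M}}
\newcommand{\pseries}[2]{#1[\![#2]\!]}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
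\title[Hecke-stable rings of power series]{Hecke-stable rings of power series and an algebraic converse theorem for modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated graded ring of formal power series which is stable under the Hecke operators consists of quasimodular forms on a congruence subgroup. No convergence, growth, integrality or transformation law is assumed. The proof combines the Eisenstein series that such a ring is forced to contain with a free-module theorem for vector bundles that are invariant under Hecke correspondences. For the latter we use theorems of Mennicke \cite{Me} and Narasimhan--Seshadri \cite{NS}.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the question of which power series have a Hecke theory. The modular forms on $\Gamma_1(N)$ make up a finitely generated graded ring, and each graded piece is stable under the Hecke operators. The product involves the \emph{additive} structure of the exponents of $q$, while the Hecke operators involve their \emph{multiplicative} structure. Both make sense for arbitrary formal series. We will show that, apart from constants, the two coexist only for congruence quasimodular forms.

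Forms on a noncongruence subgroup keep the first structure and lose the second. Atkin and Swinnerton-Dyer \cite{ASD} discovered that the Hecke relations leave behind $p$-adic congruences, later established in a general form by Scholl \cite{Sc}, and that the coefficients acquire unbounded denominators. Franc and Mason \cite{FM} worked out both phenomena for characters of $\Gamma_0(2)$, and Calegari, Dimitrov and Tang \cite{CDT} have since proved that bounded denominators characterize congruence forms. It is also known from work of Serre, Thompson \cite{Th} and Berger \cite{Be} that, at almost all primes, the double coset operators of a noncongruence group factor through its congruence closure. Each of these results starts from a series that is already known to be modular. The converse theorem of Weil \cite{We} does not, but it requires analytic continuations and functional equations.

Here is our main result in its simplest case. Let $R=\bigoplus_{k\geq 0}R_k$ be a finitely generated graded ring with $R_0=\CC$ and $R_k\subseteq\pseries{\CC}{q}$, not consisting of constants. Suppose that for each $k\geq1$ and each prime $p$, the space $R_k$ is stable under
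\[
\sum a_nq^n\longmapsto\sum\left(a_{pn}+p^{k-1}a_{n/p}\right)q^n.
\]
Then \emph{every element of $R_k$ is a polynomial of weight $k$ in $E_2$, $E_4$ and $E_6$}. The general statement (Theorem \ref{t:main}) allows any level $N$, positive rational weights, and a multiplicative function of finite order in place of the nebentypus. It asserts that the weights are integers, that the multiplicative functions which occur are Dirichlet characters, and that the series are quasimodular on $\Gamma_1(N^a)$ for some $a$. Thus convergence on the upper half-plane, the transformation law and the congruence property all follow from algebraic hypotheses. Since the rings of quasimodular forms satisfy these hypotheses, the theorem characterizes them.

The closest earlier result that we know is the theorem of Cummins and Gannon \cite{CG}. It says that a series $q^{-1}+\cdots$ with algebraic integer coefficients which satisfies enough modular equations is either degenerate or a Hauptmodul. This concerns a polynomial ring in one variable, and the group is recovered from the coincidences $f(\tau_1)=f(\tau_2)$. A ring of larger dimension need not supply such coincidences. Larsen \cite{La} studied series $f$ such that both $f$ and $f^2$ have multiplicative coefficients, and identified them with theta series when $f^4$ has multiplicative coefficients too. Schaeffer \cite{Sch} used Hecke stability to detect holomorphic forms among meromorphic ones.

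We say a few words about the method. Finite generation forces $R$ to contain a series with nonzero constant term, and the constant term is an eigenvector for the transposed Hecke operators. It follows that $R$ contains classical Eisenstein series. These relate $R$ to a modular curve, and they allow us to regard $R_k$ as a space of sections of a vector bundle that is invariant under Hecke correspondences. We prove that every such bundle is a direct sum of powers of the Hodge bundle (Theorem \ref{t:free}). In level one all bundles split in this way, which underlies the free-module theorem for vector-valued modular forms \cite{MM}, \cite{CF}. In higher level it is Hecke invariance that gives the splitting. Our use of an amalgam together with \cite{Me} follows Serre's argument in \cite{Th}. The last step plays the substitutions $q\mapsto q^p$ and $q\mapsto q^\ell$ against each other. This idea comes from the theory of Mahler equations \cite{AB}, and de Shalit \cite{dS} has combined it with vector bundles in the setting of elliptic functions.

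In Section \ref{s:rings} we give the definitions and two elementary lemmas, and in Section \ref{s:eis} we find the Eisenstein series. Section \ref{s:bundles} constructs the vector bundles and Section \ref{s:free} classifies them. The main theorem is proved in Section \ref{s:main}, which ends with an example and some questions that we have not been able to settle.

\section{Hecke-stable rings}
\label{s:rings}

Write $q=e^{2\pi i\tau}$ and $q_n=e^{2\pi i\tau/n}$, and let $\Omega=\bigcup_n\CC(\!(q_n)\!)$ be the field of formal Puiseux series. Substitutions such as $f((\tau+b)/p)$ are understood formally. The coefficient of $q^n$ in $f$ is $a_n(f)$, and
\[
U_df=\sum a_{dn}(f)q^n,\qquad V_df=f(d\tau),\qquad \theta f=q\frac{df}{dq}.
\]

Fix a positive integer $N$ and a positive rational number $w$. Let $\chi$ be a completely multiplicative function on the positive integers which vanishes at the primes dividing $N$, and whose values at the other primes are roots of unity of bounded order. We do not assume that $\chi$ is periodic. For $k\geq1$ and $p$ prime, put
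\[
\kappa(n)=\chi(n)n^w,\qquad T_{p,k}=U_p+\kappa(p)^kp^{-1}V_p.
\]
For fixed $k$ these operators commute, and $T_{p,k}=U_p$ when $p\mid N$. A \emph{Hecke-stable ring of type $\kappa$} is a graded $\CC$-algebra
\[
R=\bigoplus_{k\geq0}R_kt^k\subseteq\pseries{\CC}{q}[t]
\]
such that $R_0=\CC$ and $T_{p,k}R_k\subseteq R_k$ for all $p$ and all $k\geq1$. The variable $t$ only records the degree.

\begin{ex}
\label{e:qm}
Let $\QM_m(n,\varepsilon)$ be the space of holomorphic quasimodular forms of weight $m$ and character $\varepsilon$ on $\Gamma_0(n)$. These are polynomials in $E_2$ with modular forms as coefficients \cite[\S5.3]{Za}. If $w$ is an integer and $\chi$ is a Dirichlet character modulo $N^a$ with $a\geq1$, then the spaces $R_k=\QM_{wk}(N^a,\chi^k)$ form a finitely generated Hecke-stable ring.
\end{ex}

\emph{From now on $R$ is a finitely generated Hecke-stable ring of type $\kappa$ in which some $R_k$ contains a nonconstant series.} Each $R_k$ is then finite-dimensional. We write $K\subseteq\Omega(t)$ for the fraction field of $R$.

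Let $T$ be an operator on $\pseries{\CC}{q}$ that preserves the constants. We call $f$ \emph{$T$-finite} if the series $T^if$ span a finite-dimensional space. This depends only on $f$ modulo constants.

\begin{lem}
\label{l:local}
Let $p$ be a prime and $c\neq0$, and suppose that $f$ is $(U_p+cV_p)$-finite.
\begin{enumerate}
\item[(i)] For each $n$ prime to $p$, the series $\psi(X)=\sum_{i\geq0}a_{np^i}(f)X^{i+1}$ is a rational function, and $\psi(1/cX)=\psi(X)$.
\item[(ii)] If $f$ is also $(U_p+c'V_p)$-finite, where $c'\neq0$ and $|c'|\neq|c|$, then $f$ is constant.
\end{enumerate}
\end{lem}
\begin{proof}
Put $T=U_p+cV_p$. Every series $g$ satisfies $a_{np}(g)=a_n(Tg)$ and
\[
a_{np^{i+1}}(g)=a_{np^i}(Tg)-c\,a_{np^{i-1}}(g)\qquad(i\geq1).
\]
Therefore $\psi(X)=a_n\bigl(X(1-TX+cX^2)^{-1}f\bigr)$. Since $f$ is $T$-finite, this is a rational function of $X^{-1}+cX$, which proves (i). In (ii) the two functional equations give $\psi(c'X/c)=\psi(X)$. As $\psi$ has no constant term, it vanishes. This holds for every $n$ prime to $p$, so $f$ is constant.
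\end{proof}

For $p\nmid N$, let $\iota_p$ be the automorphism of $\Omega(t)$ that acts as $V_p$ on $\Omega$ and sends $t$ to $\kappa(p)t$.

\begin{lem}
\label{l:integral}
Let $p\nmid N$. The rings $\iota_p(R)$ and $\iota_p^{-1}(R)$ are integral over $R$, and each of them generates an extension of $K$ of degree at most $p+1$.
\end{lem}
\begin{proof}
For $0\leq b<p$ define a ring homomorphism $\sigma_b\colon R\to\Omega[t]$ by $\sigma_b(ft^k)=f((\tau+b)/p)t^k$. The sum $\iota_p+\sum_b\sigma_b$ acts as $pT_{p,k}$ in degree $k\geq1$ and as $p+1$ in degree $0$, so it maps $R$ into $R$. Apply this to the powers of an element $y\in R$. All power sums of the $p+1$ elements $\iota_p(y),\sigma_0(y),\dots,\sigma_{p-1}(y)$ lie in $R$. By Newton's identities, these elements are the roots of a monic polynomial of degree $p+1$ over $R$.

Since $\iota_p^{-1}(R)=\sigma_0(R)$, this proves integrality. Each of the two field extensions is finite, and it has a primitive element which is a $\CC$-linear combination of ring generators. The degree bound follows.
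\end{proof}

\section{Eisenstein series}
\label{s:eis}

\begin{lem}
\label{l:const}
Some $R_k$ with $k\geq1$ contains a series with nonzero constant term. No $R_k$ with $k\geq1$ contains a nonzero constant.
\end{lem}
\begin{proof}
Choose finitely many nonzero homogeneous generators of $R$ of positive degree. Let $f\in R_j$ be one for which $s=\operatorname{ord}_q(f)/j$ is least. Then every element of $R_k$ has order at least $sk$. If $s>0$, then $T_{p,pj}(f^p)\in R_{pj}$ has order exactly $sj$, which is less than $spj$. Hence $s=0$.

If $1\in R_k$ with $k\geq1$, then $R_j\subseteq R_{j+k}$ for all $j\geq1$. Lemma \ref{l:local}(ii), applied at a prime $p\nmid N$, shows that every $R_j$ consists of constants. This contradicts our standing assumption.
\end{proof}

For even $m\geq4$ we have the classical Eisenstein series
\[
G_m=-\frac{B_m}{2m}\prod_{p\mid N}(1-p^{m-1})+\sum_{n\geq1}\Bigl(\sum_{\substack{d\mid n\\ \gcd(d,N)=1}}d^{m-1}\Bigr)q^n\in M_m(\Gamma_0(N)).
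\]

\begin{prop}
\label{p:eis}
There is an integer $k_0\geq1$ such that $G_{wk}\in R_k$ for every positive multiple $k$ of $k_0$. In particular, $K$ contains a nonconstant modular function $x$ on $\Gamma_0(N)$.
\end{prop}
\begin{proof}
By Lemma \ref{l:const} we can choose $k_0$ so that $a_0$ is nonzero on $R_{k_0}$, the number $wk_0$ is an even integer $\geq4$, and $\chi(p)^{k_0}=1$ for all $p\nmid N$. Let $k$ be a positive multiple of $k_0$, and put $m=wk$. The functional $a_0$ is nonzero on $R_k$, and
\[
a_0\circ T_{p,k}=\bigl(1+\kappa(p)^kp^{-1}\bigr)a_0.
\]
A commuting family of operators on a finite-dimensional space has the same systems of eigenvalues as the transposed family. So there is a nonzero $E\in R_k$ with eigenvalue $1+p^{m-1}$ for each $p\nmid N$ and eigenvalue $1$ for each $p\mid N$. These relations give $a_n(E)=a_1(E)a_n(G_m)$ for all $n\geq1$. By Lemma \ref{l:const} the series $E$ is not constant, so after scaling we have $E=G_m+c$ with $c\in\CC$.

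Take $p\nmid N$. The series $E^2\in R_{2k}$, the modular form $G_m^2$ and the constant $c^2$ are all $T_{p,2k}$-finite, and hence so is $2cG_m$. It is also $T_{p,k}$-finite. Lemma \ref{l:local}(ii) now shows that $c=0$.

Finally, $G_m$ has nonzero constant term, so $a_p(G_m^n)/a_1(G_m^n)$ is a polynomial in $n$. The corresponding ratio for $G_{nm}$ is $1+p^{nm-1}$. Thus $x=G_{nm}/G_m^n$ is nonconstant for some $n$.
\end{proof}

\section{Vector bundles on modular curves}
\label{s:bundles}

For a congruence subgroup $J\subseteq\SL_2(\ZZ)$, let $X_J$ be the compact modular curve. We embed its function field $F_J$ in $\Omega$ by expanding at $\infty$. Given $M\geq3$ and a prime $p\equiv1\pmod M$, put
\[
H=\Gamma(M),\qquad H_p=H\cap\Gamma_0(p),\qquad H^p=H\cap\Gamma^0(p).
\]
If $\alpha=\diag(p,1)$ then $H^p=\alpha H_p\alpha^{-1}$. There are two maps $\pi_1,\pi_2\colon X_{H_p}\to X_H$ of degree $p+1$, induced by $\tau\mapsto\tau$ and $\tau\mapsto p\tau$. Both are unramified away from the cusps. Let $\omega$ be the line bundle on $X_H$ whose sections are the holomorphic modular forms of weight one. The substitution $V_p$ defines an isomorphism $\pi_2^*\omega\cong\pi_1^*\omega$.

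We will use one formula several times. Choose $\gamma=\smat abcd\in H$ with $\gamma\equiv\smat0{-1}10\pmod p$. Then $\alpha\gamma=\smat{pa}{b}{c}{d/p}\smat100p$, and the first factor lies in $H$. So every meromorphic modular form $g$ of weight $m$ on $H$ satisfies
\begin{equation}
\label{eq:gamma}
(V_pg)|_m\gamma=p^{-m}g(\tau/p).
\end{equation}

\begin{prop}
\label{p:bundle}
Let $k\geq1$. There are an integer $M\geq3$ and a vector bundle $\cV$ on $X_H$, contained in the constant sheaf $\Omega$, with the following properties.
\begin{enumerate}
\item[(i)] $R_k\subseteq H^0(X_H,\cV)$, and the stalk of $\cV$ at $\infty$ lies in $\pseries{\CC}{q_M}$.
\item[(ii)] For every sufficiently large prime $p\equiv1\pmod M$, the natural map $\pi_1^*\cV\to\Omega$ is injective, and $\pi_2^*s\mapsto V_ps$ defines an isomorphism $\pi_2^*\cV\cong\pi_1^*\cV$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $J$ be a congruence subgroup and $U\subseteq X_J$ a nonempty affine open set. The ring $\cO(U)R\subseteq\Omega[t]$ is a finitely generated domain with fraction field $F_JK$. Let $B_J(U)$ be its normalization. This lies in $\Omega[t]$ because $\Omega[t]$ is normal, and it is graded because it is stable under $t\mapsto\lambda t$ for $\lambda\in\CC^\times$. It is also a finite module over $\cO(U)R$. Hence its part of degree $k$ has the form $\cV_J(U)t^k$, where $\cV_J(U)$ is a finitely generated torsion-free $\cO(U)$-module.

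These constructions commute with localization. We obtain a vector bundle $\cV_J$ on $X_J$, and a normal variety $Y_J=\operatorname{Spec}B_J$ which is flat over $X_J$. Clearly $R_k\subseteq H^0(X_J,\cV_J)$. For $J=\Gamma(M)$, the second assertion of (i) holds because $\pseries{\CC}{q_M}[t]$ is normal.

Next we choose $M$. Put $M_0=3N$, and let $e$ be a common multiple of the multiplicities of all components of the fibres of $Y_{\Gamma(M_0)}$ over the cusps. Take $M=eM_0$ and $\cV=\cV_H$. The map $X_H\to X_{\Gamma(M_0)}$ has ramification index $e$ at every cusp. By Abhyankar's lemma, every component of a cuspidal fibre of $Y_H\to X_H$ has multiplicity one.

Let $J$ be $H_p$ or $H^p$. We claim that for large $p$,
\begin{equation}
\label{eq:basechange}
[F_JK:F_HK]=p+1\qquad\text{and}\qquad Y_J=Y_H\times_{X_H}X_J.
\end{equation}
The field $F_HK$ is finitely generated, so the algebraic closure $F'$ of $F_H$ in it is finite over $F_H$. The Galois closure of $F_J/F_H$ has the simple group $\PSL_2(\FF_p)$ as its Galois group. For large $p$ it is therefore linearly disjoint from $F'$, and hence from $F_HK$. This gives the degree, and it shows that the fibre product in \eqref{eq:basechange} is integral with function field $F_JK$.

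It remains to see that the fibre product is normal. It is finite and flat over $Y_H$, so it satisfies Serre's condition $S_2$. Away from the cusps it is \'etale over $Y_H$. At the generic points of its cuspidal fibres it is smooth over $X_J$, by our choice of $M$. So it is regular in codimension one, and \eqref{eq:basechange} follows. In particular $\cV_J$ is the pullback of $\cV$.

Now we use the function $x$ of Proposition \ref{p:eis}. By \eqref{eq:gamma}, the functions $x(p\tau)$ and $x(\tau/p)$ are conjugate over $F_H$. They are distinct, so neither lies in $F_H$. Since $H_p$ and $H^p$ are maximal subgroups of $H$, we get
\[
F_{H_p}=F_H(\iota_px),\qquad F_{H^p}=F_H(\iota_p^{-1}x).
\]
Thus $F_{H_p}K\subseteq F_HK\,\iota_p(K)$. The smaller field has degree $p+1$ over $F_HK$ by \eqref{eq:basechange}, and the larger has degree at most $p+1$ by Lemma \ref{l:integral}. Hence $\iota_p(K)\subseteq F_{H_p}K$, and in the same way $\iota_p^{-1}(K)\subseteq F_{H^p}K$. As $\iota_p(F_{H^p})=F_{H_p}$, it follows that
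\[
\iota_p(F_{H^p}K)=F_{H_p}K.
\]
By Lemma \ref{l:integral} again, each of $R$ and $\iota_p(R)$ is integral over the other. So $\iota_p$ carries $B_{H^p}$ onto $B_{H_p}$, compatibly with the isomorphism $X_{H_p}\to X_{H^p}$ given by $\tau\mapsto p\tau$. Taking the parts of degree $k$ and dividing by the scalar $\kappa(p)^k$, we obtain (ii).
\end{proof}

\section{A free-module theorem}
\label{s:free}

This section is independent of $R$. Fix $M\geq3$ and an infinite set $\mathcal{P}$ of primes $p\equiv1\pmod M$. We call a vector bundle $\cV$ on $X_H$ \emph{invariant} if $\pi_2^*\cV\cong\pi_1^*\cV$ for every $p\in\mathcal{P}$. Duals and tensor products of invariant bundles are invariant, and so is $\omega$.

\begin{thm}
\label{t:free}
Every invariant vector bundle on $X_H$ is a direct sum of integral powers of $\omega$.
\end{thm}

We first treat two special cases.

\begin{lem}
\label{l:degzero}
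An invariant polystable bundle of degree $0$ is trivial.
\end{lem}
\begin{proof}
By Narasimhan--Seshadri \cite{NS}, isomorphism classes of polystable bundles of degree $0$ on a compact Riemann surface correspond bijectively to isomorphism classes of unitary representations of its fundamental group. Our bundle therefore comes from a unitary representation $\rho$ of $H$ that is trivial on parabolic elements. Fix $p\in\mathcal{P}$. Invariance provides a matrix $C$ such that
\[
\rho(g)=C\rho(\alpha g\alpha^{-1})C^{-1}\qquad(g\in H_p).
\]
Let $\Lambda$ be the kernel of $\SL_2(\ZZ[1/p])\to\SL_2(\ZZ/M\ZZ)$. It is dense in $\SL_2(\QQ_p)$, so it is the amalgam of $H$ and $\alpha^{-1}H\alpha$ over $H_p$ \cite[II.1.4]{Se}. Hence $\rho$ extends to a representation of $\Lambda$.

Mennicke \cite{Me} proved that $\Lambda$ is the normal closure of $\smat1M01$ in $\SL_2(\ZZ[1/p])$. Since $\SL_2(\ZZ[1/p])=\Lambda\SL_2(\ZZ)$, every conjugate of this matrix is conjugate within $\Lambda$ to a parabolic element of $H$. So the extended representation is trivial.
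\end{proof}

\begin{lem}
\label{l:line}
An invariant line bundle $\cL$ is an integral power of $\omega$.
\end{lem}
\begin{proof}
Choose integers $a$ and $b\geq1$ with $b\deg\cL=a\deg\omega$. By Lemma \ref{l:degzero} we have $\cL^b\cong\omega^a$. By the same lemma it suffices to show that $b\mid a$.

The $b$th power of a nonzero rational section of $\cL$ is a meromorphic modular form $g$ of weight $a$, which we scale to have leading coefficient $1$. As $g$ is a quotient of holomorphic forms, its coefficients lie in a finitely generated field $E$. We may assume that $E$ contains the $M$th roots of unity. Choose $p\in\mathcal{P}$ unramified in the number field $E\cap\overline{\QQ}$.

The $b$th power of an isomorphism $\pi_2^*\cL\cong\pi_1^*\cL$ is a constant multiple of the isomorphism $V_p$ for $\omega^a$. Therefore
\[
g(p\tau)/g(\tau)=u^b
\]
for some $u\in F_{H_p}$. We may take $u$ to have leading coefficient $1$, and then all its coefficients lie in $E$.

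Let $\gamma$ be as in \eqref{eq:gamma}. We check that $u\circ\gamma$ also has coefficients in $E$. Suppose that $\sigma\in\Aut(\CC/E)$ raises the $Mp$th roots of unity to the power $d$, and put $\delta=\diag(1,d)$. The action of $\sigma$ on coefficients satisfies $(u\circ\gamma)^\sigma=u^\sigma\circ\gamma'$, where $\gamma'\in\SL_2(\ZZ)$ is congruent to $\delta^{-1}\gamma\delta$ modulo $Mp$ \cite[\S6.2]{Sh}. The matrix $\gamma'\gamma^{-1}$ is the identity modulo $M$ and diagonal modulo $p$, so it lies in $H_p$. Thus $\sigma$ fixes $u\circ\gamma$.

By \eqref{eq:gamma} we have $(u\circ\gamma)^b=p^{-a}g(\tau/p)/g(\tau)$. Comparing leading coefficients, we see that $p^a$ is a $b$th power in $E\cap\overline{\QQ}$. Since $p$ is unramified there, $b\mid a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:free}]
Let $\cV$ be invariant. Refining its Harder--Narasimhan filtration by iterated socles gives a canonical filtration
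\[
0=\cV_0\subset\cV_1\subset\dots\subset\cV_n=\cV
\]
whose quotients are polystable of nonincreasing slope. In characteristic $0$ this filtration commutes with pullback by finite maps of smooth projective curves (cf.\ \cite[\S\S1.3, 1.5, 3.2]{HL}). So for $p\in\mathcal{P}$, any isomorphism $\Phi\colon\pi_2^*\cV\to\pi_1^*\cV$ respects it, and all of the quotients are invariant.

Let $\cW$ be one of the quotients, of rank $d$. The bundle $\cW\otimes\cW^\vee$ is invariant and polystable of degree $0$, so it is trivial by Lemma \ref{l:degzero}. Thus the endomorphism algebra of $\cW$ has dimension $d^2$. For a polystable bundle this forces $\cW\cong\cL^{\oplus d}$ with $\cL$ a line bundle. Then $\cL$ is invariant, and it is a power of $\omega$ by Lemma \ref{l:line}.

It remains to split the filtration. Suppose inductively that the filtration of $\cV'=\cV_{i-1}$ splits. After twisting by a power of $\omega$, we may assume that $\cV_i/\cV'=\cO^{\oplus d}$. Then $\cV'$ is a sum of bundles $\omega^j$ with $j\geq0$. Let $e\in H^1(X_H,\cV')^d$ be the class of the extension $\cV_i$. Since $\Phi$ acts on $\cO^{\oplus d}$ by a constant invertible matrix $C$, we have $\Phi\pi_2^*e=(\pi_1^*e)C$. So $e=0$ will follow if the map
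\begin{equation}
\label{eq:ihara}
H^1(X_H,\cV')^2\longrightarrow H^1(X_{H_p},\pi_1^*\cV'),\qquad(e_1,e_2)\longmapsto\pi_1^*e_1+\Phi\pi_2^*e_2
\end{equation}
is injective.

Because the filtration of $\cV'$ splits, it induces filtrations on both sides of \eqref{eq:ihara} whose quotients are the corresponding cohomology groups of the graded pieces. On each graded piece, $\Phi$ is $V_p$ followed by a constant invertible matrix. We are reduced to the case $\cV'=\omega^j$ and $\Phi=V_p$.

By Serre duality, $H^1(X_H,\omega^j)$ is dual to the space of cusp forms $S_{2-j}(H)$, and pullback is dual to the trace. Under the Petersson product the trace is adjoint to the inclusion. Thus, up to complex conjugation and nonzero scalars, \eqref{eq:ihara} is the map
\[
S_{2-j}(H)^2\longrightarrow S_{2-j}(H_p),\qquad(g_1,g_2)\longmapsto g_1+V_pg_2.
\]
If $(g_1,g_2)$ is in the kernel, then $V_pg_2$ is modular on $H$. By \eqref{eq:gamma} this gives $g_2(p\tau)=p^{j-2}g_2(\tau/p)$. Comparing orders of vanishing at $\infty$, we find that $g_2=0$, and then $g_1=0$. This completes the proof of the theorem.
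\end{proof}

\section{Quasimodularity}
\label{s:main}

Let $\cQ\subseteq\pseries{\CC}{q}$ be the ring spanned by the quasimodular forms of all integral weights on all the groups $\Gamma_1(n)$. We recall its structure. Call a series $g$ \emph{primitive} if $g=\theta^jg_0$ with $j\geq0$, where $g_0$ has positive weight, satisfies $a_1(g_0)=1$, and is either a cuspidal newform or the Eisenstein series of a pair of primitive Dirichlet characters. We include $-E_2/24$ among the latter. Then
\begin{equation}
\label{eq:basis}
\{1\}\cup\{V_dg\mid g\text{ primitive},\ d\geq1\}
\end{equation}
is a basis of $\cQ$. This follows from the standard bases of cusp forms and Eisenstein series \cite[\S\S4.5, 4.6, 4.8, 5.8]{DS}, together with the decomposition of quasimodular forms into derivatives of modular forms and of $E_2$ \cite[\S5.3]{Za}.

The Dirichlet series of a primitive $g$ of weight $m$ is $\prod_pP_{g,p}(p^{-s})^{-1}$, where
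\[
P_{g,p}(X)=1-a_p(g)X+\varepsilon_g(p)p^{m-1}X^2.
\]
Here $\varepsilon_g$ is the character of $g$, and $\varepsilon_g(p)=0$ exactly when $p$ divides the level of $g$. Let $\cQ_g$ be the span of the series $V_dg$. Modulo constants, it is stable under all $U_p$ and $V_p$. In particular $\cQ$ is stable under these operators.

\begin{lem}
\label{l:twoprimes}
Let $p$ and $\ell$ be distinct primes. A finite-dimensional subspace of $\pseries{\CC}{q}/\cQ$ that is stable under $V_p$ and $V_\ell$ is zero.
\end{lem}
\begin{proof}
Otherwise the subspace contains a common eigenvector. So there are $f\notin\cQ$ and scalars $\lambda,\mu$ such that $h=(V_p-\lambda)f$ and $h'=(V_\ell-\mu)f$ lie in $\cQ$. We have
\[
(V_\ell-\mu)h=(V_p-\lambda)h'.
\]
By \eqref{eq:basis}, $\cQ/\CC$ is a free module over the polynomial ring $\CC[V_p,V_\ell]$, in which $V_p-\lambda$ is a prime element not dividing $V_\ell-\mu$. Hence $h\equiv(V_p-\lambda)g$ modulo constants for some $g\in\cQ$. Then $(V_p-\lambda)(f-g)$ is constant. Considering the least positive exponent in $f-g$, we see that $f-g$ is itself constant. So $f\in\cQ$, a contradiction.
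\end{proof}

\begin{prop}
\label{p:inQ}
Every $R_k$ is contained in $\cQ$.
\end{prop}
\begin{proof}
Let $\cV$ be the bundle of Proposition \ref{p:bundle}. By Theorem \ref{t:free} we have $\cV\cong\bigoplus_i\omega^{r_i}$. The $i$th summand gives a global section of $\cV\otimes\omega^{-r_i}$. Using the standard trivialization of $\omega$ at $\infty$, this section has an expansion $g_i\in\pseries{\CC}{q_M}$. The two parts of Proposition \ref{p:bundle} now give
\begin{equation}
\label{eq:system}
R_k\subseteq\sum_iM_{r_i}(H)\,g_i,\qquad V_pg_i\in\sum_jM_{r_j-r_i}(H_p)\,g_j,
\end{equation}
the latter for all large primes $p\equiv1\pmod M$.

The operator $V_M$ takes modular forms on $H$ or $H_p$ into $\cQ$. We show by descending induction on $r_i$ that $V_Mg_i\in\cQ$. Suppose this is known whenever $r_i>r$, and let $W$ be the span of the $V_Mg_i$ with $r_i=r$. There are no nonzero holomorphic forms of negative weight, and those of weight $0$ are constant. So \eqref{eq:system} gives $V_pW\subseteq W+\cQ$. Using two such primes, we get $W\subseteq\cQ$ from Lemma \ref{l:twoprimes}.

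It follows that $V_MR_k\subseteq\cQ$, and hence $R_k=U_MV_MR_k\subseteq\cQ$.
\end{proof}

We can now prove the main result.

\begin{thm}
\label{t:main}
Let $R$ be a finitely generated Hecke-stable ring of type $\kappa(n)=\chi(n)n^w$, and suppose that some $R_k$ contains a nonconstant series. Then there is an integer $a\geq1$ such that the following hold whenever $k\geq1$ and $R_k\neq0$:
\begin{enumerate}
\item[(i)] $wk$ is an integer;
\item[(ii)] $\chi^k$ is a Dirichlet character modulo $N^a$;
\item[(iii)] $R_k\subseteq\QM_{wk}(N^a,\chi^k)$.
\end{enumerate}
In particular, if $N=1$ then every $R_k$ is contained in $\CC[E_2,E_4,E_6]$.
\end{thm}
\begin{proof}
Let $f\in R_k$ be nonzero. By Proposition \ref{p:inQ} we can write $f=c+\sum_gf_g$, where $c\in\CC$ and $0\neq f_g\in\cQ_g$. The sum is nonempty by Lemma \ref{l:const}.

Fix $p\nmid N$. Modulo constants, $T_{p,k}$ respects the direct sum $\bigoplus_g\cQ_g$, so each $f_g$ is $T_{p,k}$-finite. Write $f_g=\sum_{i=0}^sV_p^ih_i$, where each $h_i$ is a combination of series $V_dg$ with $p\nmid d$, and $h_s\neq0$. Let $n$ be the least $d$ that occurs in $h_s$, so that $a_n(h_s)\neq0$. The rational function attached to $f_g$ and $n$ in Lemma \ref{l:local}(i) is
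\[
\psi(X)=\frac{X\sum_{i=0}^sa_n(h_i)X^i}{P_{g,p}(X)}.
\]
It vanishes at $0$, and so by its functional equation it vanishes at $\infty$. Since $\deg P_{g,p}\leq2$, this forces $s=0$ and $\deg P_{g,p}=2$. The functional equation then determines the leading coefficient of $P_{g,p}$. If $m$ is the weight of $g$, we obtain
\[
\varepsilon_g(p)p^{m-1}=\chi(p)^kp^{wk-1}.
\]

This holds for every $p\nmid N$. Hence $m=wk$, the character $\varepsilon_g$ agrees with $\chi^k$ on the integers prime to $N$, and both the level of $g$ and every $d$ occurring in $f_g$ divide a power of $N$. So $f=c+f'$ with $0\neq f'\in\QM_{wk}(N^a,\chi^k)$ for some $a$.

The same reasoning applies to $f^2=c^2+2cf'+f'^2\in R_{2k}$, and shows that it has no component of weight $wk$. Therefore $c=0$. Finally, an exponent $a$ that works for a finite set of homogeneous generators of $R$ works for all of $R$.
\end{proof}

In Theorem \ref{t:main} it is not enough to assume that the generators of $R$ are eigenforms, even if the whole ring is stable under one of the Hecke operators.

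\begin{ex}
\label{e:one}
Take $N=1$ and $\kappa(n)=n$. Let $h=\eta(\tau)^8\eta(2\tau)^8=q-8q^2+\cdots$ be the newform of weight $8$ on $\Gamma_0(2)$, and put
\[
f=\sum_{i\geq0}(-16)^ih(2^i\tau).
\]
At odd primes $f$ has the same Euler factors as $h$. At $2$ its Euler polynomial is $(1+8X)(1+16X)=1+24X+2^7X^2$. So $f$ is an eigenform for every $T_{p,8}$. Since $(1+16V_2)f=h$, the basis \eqref{eq:basis} shows that $f\notin\cQ$.

Now give $f$ degree $8$. In the notation of Lemma \ref{l:integral},
\[
\iota_2f+16f=16h(\tau),\qquad\sigma_bf+16f=h\left(\frac{\tau+b}{2}\right)\quad(b=0,1).
\]
The right-hand sides are the three translates of $16h$ under $\SL_2(\ZZ)$. For a level one form $g$, the series $\iota_2g$, $\sigma_0g$, $\sigma_1g$ are the corresponding translates of $\iota_2g$. So $2T_2(gf^n)$ is obtained by taking the trace of $(\iota_2g)(16h-16Y)^n$ from $\Gamma_0(2)$ to $\SL_2(\ZZ)$ and then setting $Y=f$. Hence $\CC[E_4,E_6,f]$ is stable under $T_2$ in every weight.
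\end{ex}

\begin{rmk}
We used finite generation to find a constant term and to construct a bundle of finite rank. We do not know whether Theorem \ref{t:main} remains true if each $R_k$ is only assumed to be finite-dimensional. Nor have we settled whether stability under two Hecke operators is enough, or whether $\kappa$ may be an arbitrary completely multiplicative function on the integers prime to $N$. In the last two cases the first missing ingredient is a substitute for Proposition \ref{p:eis}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AB} B.~Adamczewski and J.~P.~Bell, \emph{A problem about Mahler functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017).

\bibitem{ASD} A.~O.~L.~Atkin and H.~P.~F.~Swinnerton-Dyer, \emph{Modular forms on noncongruence subgroups}, Proc. Sympos. Pure Math. \textbf{19}, Amer. Math. Soc., 1971.

\bibitem{Be} G.~Berger, \emph{Hecke operators on noncongruence subgroups}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{319} (1994).

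\bibitem{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. \textbf{38} (2025); arXiv:2109.09040.

\bibitem{CF} L.~Candelori and C.~Franc, \emph{Vector valued modular forms and the modular orbifold of elliptic curves}, Int. J. Number Theory \textbf{13} (2017); arXiv:1506.09192.

\bibitem{CG} C.~J.~Cummins and T.~Gannon, \emph{Modular equations and the genus zero property of moonshine functions}, Invent. Math. \textbf{129} (1997).

\bibitem{dS} E.~de~Shalit, \emph{Elliptic $(p,q)$-difference modules}, Algebra Number Theory \textbf{15} (2021).

\bibitem{DS} F.~Diamond and J.~Shurman, \emph{A first course in modular forms}, Graduate Texts in Mathematics \textbf{228}, Springer, 2005.

\bibitem{FM} C.~Franc and G.~Mason, \emph{Three-dimensional imprimitive representations of the modular group and their associated modular forms}, J. Number Theory \textbf{160} (2016).

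\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem{La} M.~Larsen, \emph{Multiplicative series, modular forms, and Mandelbrot polynomials}, Math. Comp. \textbf{90} (2021); arXiv:1908.09974.

\bibitem{MM} C.~Marks and G.~Mason, \emph{Structure of the module of vector-valued modular forms}, J. Lond. Math. Soc. (2) \textbf{82} (2010).

\bibitem{Me} J.~Mennicke, \emph{On Ihara's modular group}, Invent. Math. \textbf{4} (1967).

\bibitem{NS} M.~S.~Narasimhan and C.~S.~Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. (2) \textbf{82} (1965).

\bibitem{Sch} G.~J.~Schaeffer, \emph{Hecke stability and weight $1$ modular forms}, Math. Z. \textbf{281} (2015).

\bibitem{Sc} A.~J.~Scholl, \emph{Modular forms and de Rham cohomology; Atkin--Swinnerton-Dyer congruences}, Invent. Math. \textbf{79} (1985).

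\bibitem{Se} J.-P.~Serre, \emph{Trees}, Springer, 1980.

\bibitem{Sh} G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic functions}, Princeton University Press, 1971.

\bibitem{Th} J.~G.~Thompson, \emph{Hecke operators and noncongruence subgroups}, with a letter from J.-P.~Serre, in: Group theory (Singapore, 1987), de Gruyter, 1989.

\bibitem{We} A.~Weil, \emph{\"Uber die Bestimmung Dirichletscher Reihen durch Funktionalgleichungen}, Math. Ann. \textbf{168} (1967).

\bibitem{Za} D.~Zagier, \emph{Elliptic modular forms and their applications}, in: The 1-2-3 of modular forms, Springer, 2008.

\end{thebibliography}

\end{document}
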